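\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Exp}[Def]{Example}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Con}[Def]{Construction}
\newtheorem*{Theo*}{Theorem}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\one}{\mathbf{1}}
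\newcommand{\Jun}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}

\title{The higher preprojective algebras of finite subgroups of $\SL_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G \leq \SL_d(k)$ be any finite group, acting on $R = k[X_1, \ldots, X_d]$, where $k$ is algebraically closed of characteristic $0$ and $d \geq 2$. We prove that the skew-group algebra $R \ast G$ is the $d$-preprojective algebra of a $(d-1)$-representation infinite algebra if and only if the centre of $G$ contains an element $z$ of age $1$ that fixes no nonzero vector. If there is no such element, then no non-commutative crepant resolution of $R^G$ is of this form. We then classify the basic $(d-1)$-representation infinite algebras whose $d$-preprojective algebra is Morita equivalent to $R \ast G$. Each of them has an acyclic quiver, comes from a cut of the McKay quiver, and is described by an element $z$ together with a height function on the irreducible representations of $G$. We determine when two of them are isomorphic. They are derived equivalent exactly when they are related by higher APR tilts, and this happens exactly when their elements $z$ are conjugate under the normaliser of $G$.
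\end{abstract}

\maketitle

\section*{Introduction}
For a nontrivial finite group $G \leq \SL_2(k)$, the McKay correspondence identifies $k[X_1,X_2] \ast G$, up to Morita equivalence, with the preprojective algebra of an extended Dynkin diagram. Every acyclic orientation of the diagram grades this algebra, and the degree $0$ parts obtained in this way are the connected tame hereditary algebras. Herschend, Iyama and Oppermann \cite{HIO} introduced $n$-representation infinite algebras as the counterpart in global dimension $n$ of representation infinite hereditary algebras. They are the degree $0$ parts of the locally finite bimodule $(n+1)$-Calabi-Yau algebras of Gorenstein parameter $1$, and we call a grading with these properties higher preprojective. For every finite $G \leq \SL_d(k)$, the skew-group algebra $R \ast G$ of $R = k[X_1, \ldots, X_d]$ is bimodule $d$-Calabi-Yau. This raises two questions. For which $G$ does $R \ast G$ have a higher preprojective grading, and which algebras occur in degree $0$?

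Such gradings were constructed for certain cyclic groups by Amiot, Iyama and Reiten \cite{AIR} and for certain metacyclic groups by Giovannini \cite{Gio}. Thibault \cite{Thi} showed that none exists if $G$ lies in a block subgroup $\SL_{d_1} \times \SL_{d_2}$. Most work concerns \emph{cuts}, which are gradings obtained by placing some arrows of the McKay quiver in degree $1$. Dramburg and Gasanova \cite{DG1} classified the cuts for abelian $G \leq \SL_3(k)$. They attach a type to each cut, determine the possible types, and prove that cuts of equal type are related by mutation; compare Nakajima's results on dimer models \cite{Nak}. In \cite{DG2} they extend this to abelian groups in all dimensions, where the types are junior elements of $G$, and Tomonaga \cite{Tom} gave geometric models for the resulting algebras. For non-abelian subgroups of $\SL_3(k)$, the existence of cuts is studied in \cite{DG3, Dra} by going through the classification of these groups. Both papers record the absence of a criterion for general $G$. They also leave open whether every higher preprojective grading is isomorphic to a cut. Dramburg and Sand{\o}y \cite{DS} proved this when the quiver in degree $0$ is acyclic, and acyclicity is conjectured for skew-group algebras in \cite[Section 2]{Dra}.

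In this article we answer these questions for all finite groups in all dimensions. Let $\Jun(G)$ be the set of \emph{central} elements of $G$ that are conjugate in $\GL_d(k)$ to a matrix
\[ \tfrac{1}{m}(a_1, \ldots, a_d) \quad \text{with all } a_i > 0 \text{ and } a_1 + \cdots + a_d = m. \]
In the language of \cite{IR}, these are the central junior elements without eigenvalue $1$.

\begin{Theo*}[= Theorem \ref{Theo:Existence}]
For a finite group $G \leq \SL_d(k)$ with $d \geq 2$, the following are equivalent.
\begin{enumerate}
\item $R \ast G$ has a higher preprojective grading.
\item The basic algebra of $R \ast G$ has a cut.
\item Some non-commutative crepant resolution of $R^G$ has a higher preprojective grading.
\item $\Jun(G)$ is not empty.
\end{enumerate}
\end{Theo*}

For instance, an irreducible group satisfies these conditions if and only if it contains the centre of $\SL_d(k)$. To describe the gradings, we associate to each $z \in \Jun(G)$ a finite set of normalised height functions $h \colon \Irr(G) \to \mathbb{Q}$, see Definition \ref{Def:Height}. Each pair $(z,h)$ gives an explicit algebra $\Lambda(G,z,h)$.

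\begin{Theo*}[= Theorem \ref{Theo:Classification}]
The cuts of the basic algebra of $R \ast G$ are in bijection with the pairs $(z,h)$. Up to isomorphism, the algebras $\Lambda(G,z,h)$ are precisely the basic $(d-1)$-representation infinite algebras whose $d$-preprojective algebra is Morita equivalent to $R \ast G$. All of them have acyclic quivers.
\end{Theo*}

Thus $z$ takes over the role of the type. Up to conjugation, the pair $(G,z)$ turns out to be a complete derived invariant.

\begin{Theo*}[= Theorem \ref{Theo:Derived}]
Let $G, G' \leq \SL_d(k)$ be finite. The algebras $\Lambda(G,z,h)$ and $\Lambda(G',z',h')$ are derived equivalent if and only if they are related by iterated $(d-1)$-APR tilts, if and only if the pairs $(G,z)$ and $(G',z')$ are conjugate in $\GL_d(k)$.
\end{Theo*}

Theorem \ref{Theo:Isomorphism} completes the classification by deciding when two of the algebras are isomorphic. To our knowledge, that theorem and the necessity of conjugacy for a derived equivalence are new even for abelian groups and $d = 3$.

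Our construction of cuts extends the one in \cite{AIR}, and the use of height functions to connect cuts by mutations follows \cite{DG1, DG2}. The main new step is the converse, which finds a central element of $G$ in an arbitrary grading. We bring the Euler derivation of the grading into a linear normal form. Up to an inner derivation, it is then given by a $G$-linear operator $\lambda$ on the variables. Integrality of the grading forces $\exp(2\pi i \lambda)$ to lie in $G$, and the Gorenstein parameter is the trace of $\lambda$. No classification of finite groups enters the proof.

\subsection*{Outline}
Section \ref{Sec:Setup} collects background. In Section \ref{Sec:Heights} we construct gradings from height functions and compute their Gorenstein parameters. In Section \ref{Sec:AllGradings} we prove that there are no other gradings. The first two theorems are deduced in Section \ref{Sec:Classification}. Section \ref{Sec:Mutation} treats mutation, derived equivalence and isomorphism.

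\subsection*{Notation}
\begin{enumerate}
\item The field $k$ is algebraically closed of characteristic $0$. All algebras and equivalences are $k$-linear, and $D = \Hom_k(-,k)$.
\item We fix a vector space $V$ of dimension $d \geq 2$ and a finite group $G \leq \SL(V)$. We put $n = d-1$, $R = \Sym V$, $S = R^G$ and $A = R \ast G$. The trivial representation is $\one \in \Irr(G)$.
\item We fix an injective homomorphism $\zeta \colon \mathbb{Q}/\mathbb{Z} \to k^\times$, for example $\zeta(x) = \exp(2\pi i x)$ if $k = \mathbb{C}$. The symbol $\frac{1}{m}(a_1, \ldots, a_d)$ stands for the diagonal matrix with entries $\zeta(a_i/m)$.
\item A \emph{grading} of an algebra is a non-negative $\mathbb{Z}$-grading $\Gamma = \bigoplus_{i \geq 0} \Gamma_i$ with $\dim \Gamma_i < \infty$ for all $i$. Its \emph{Euler derivation} multiplies $\Gamma_i$ by $i$, and its \emph{graded radical} is $J_\Gamma = \rad(\Gamma_0) \oplus \Gamma_{>0}$. Shifts are given by $M(a)_i = M_{a+i}$.
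\end{enumerate}

\section{Skew-group algebras and higher preprojective gradings}\label{Sec:Setup}

\subsection{Skew-group algebras}
The algebra $A$ is the space $R \otimes kG$, with multiplication determined by $gr = g(r)g$. It is graded by $A^{(j)} = \Sym^j V \otimes kG$. We call $j$ the \emph{length}, and we reserve upper indices for this grading, also on subalgebras of $A$. Since $G \leq \SL(V)$, we have
\begin{equation}\label{Eq:Small}
\rank(g - 1) \geq 2 \quad \text{for all } 1 \neq g \in G.
\end{equation}
We use the following known facts.

\begin{Pro}\label{Pro:Facts}\leavevmode
\begin{enumerate}
\item The ring $S$ is a finitely generated normal domain. It is the centre of $A$, and $A$ is a finite $S$-module. The extension $\Frac R/\Frac S$ is Galois with group $G$. Hence every irreducible representation occurs in $R$, and $\Hom_G(\rho, R \otimes \sigma)$ is an $S$-module of rank $\dim \rho \cdot \dim \sigma$.
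\item \cite{Aus}, see also \cite{IT}. The natural map $A \to \End_S(R)$ is an isomorphism.
\item \cite{BSW}. The algebra $A$ is bimodule $d$-Calabi-Yau. That is, it has a resolution of length $d$ by finitely generated projective bimodules, and $\Ext^i_{A^{\mathrm e}}(A, A^{\mathrm e})$ is $0$ for $i \neq d$ and isomorphic to the bimodule $A$ for $i = d$.
\end{enumerate}
\end{Pro}

Let $\varepsilon_\rho \in kG$ be the central idempotent of $\rho \in \Irr(G)$. Choose matrix units $E^\rho_{ab}$ in $\varepsilon_\rho kG$, and put $e_\rho = E^\rho_{11}$ and $e = \sum_\rho e_\rho$. The \emph{basic algebra} of $A$ is $B = eAe$. It is Morita equivalent to $A$, so it is also bimodule $d$-Calabi-Yau with centre $S$. We have
\[ e_\rho B e_\sigma \simeq \Hom_G(\rho, R \otimes \sigma). \]
The algebra $B$ is generated by $B^{(0)} = \prod_\rho k e_\rho$ and $B^{(1)}$. Its quiver is the \emph{McKay quiver} $Q$, whose arrows $\sigma \to \rho$ form a basis of $e_\rho B^{(1)} e_\sigma \simeq \Hom_G(\rho, V \otimes \sigma)$.

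\begin{Rem}\label{Rem:Covariants}
The $S$-modules $M_\rho = \Hom_G(\rho, R) \simeq e_\rho R$ are pairwise non-isomorphic. Indeed, $\Hom_S(R, M_\rho) \simeq e_\rho A$ as right $A$-modules, and $e_\rho A/e_\rho A^{(\geq 1)} = e_\rho kG$ determines $\rho$.
\end{Rem}

\subsection{Higher preprojective gradings}
Let $\Lambda$ be a finite-dimensional algebra of global dimension at most $n$. Write $\nu = D\Lambda \Lotimes_\Lambda -$ and $\nu_n = \nu \circ [-n]$. Following \cite{HIO}, the algebra $\Lambda$ is \emph{$n$-representation infinite} if $\nu_n^{-i}\Lambda$ is concentrated in cohomological degree $0$ for all $i \geq 0$. Its \emph{$d$-preprojective algebra} is the tensor algebra $\Pi(\Lambda) = T_\Lambda \Ext^n_\Lambda(D\Lambda, \Lambda)$, graded by tensor degree.

\begin{Def}\cite[Definition 3.1]{AIR}
A graded algebra $\Gamma$ is \emph{bimodule $d$-Calabi-Yau of Gorenstein parameter $a$} if it has a bounded resolution $P_\bullet$ by finitely generated graded projective bimodules with $P_\bullet \simeq \Hom_{\Gamma^{\mathrm e}}(P_\bullet, \Gamma^{\mathrm e})[d](-a)$. If $a = 1$, we call the grading \emph{higher preprojective}.
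\end{Def}

\begin{Theo}[\cite{Kel, MM, AIR}, see {\cite[Theorem 4.35]{HIO}}]\label{Theo:HIO}
The assignments $\Lambda \mapsto \Pi(\Lambda)$ and $\Gamma \mapsto \Gamma_0$ are inverse bijections between the isomorphism classes of $n$-representation infinite algebras and those of graded algebras that are bimodule $d$-Calabi-Yau of Gorenstein parameter $1$.
\end{Theo}

\begin{Def}
A higher preprojective grading of $B$ is a \emph{cut} if the vertices of $Q$ have degree $0$ and the arrows can be chosen homogeneous of degree $0$ or $1$.
\end{Def}

The Gorenstein parameter can be read off from the simple modules.

\begin{Lem}\label{Lem:GP}
Let $\Gamma$ be bimodule $d$-Calabi-Yau of Gorenstein parameter $a$, and let $T = \Gamma/J_\Gamma$. Then $\Ext^d_\Gamma(T,\Gamma)$ is nonzero and concentrated in degree $-a$.
\end{Lem}

\begin{proof}
The complex $P_\bullet \otimes_\Gamma T$ is a projective resolution of $T$, and
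\[ \Hom_\Gamma(P_\bullet \otimes_\Gamma T, \Gamma) \simeq \Hom_{\Gamma^{\mathrm e}}(P_\bullet, \Gamma^{\mathrm e}) \otimes_{\Gamma^{\mathrm e}} (\Gamma \otimes DT) \simeq DT \otimes_\Gamma P_\bullet[-d](a). \]
Hence $\Ext^d_\Gamma(T,\Gamma) \simeq DT(a)$.
\end{proof}

\section{Weights and height functions}\label{Sec:Heights}
In this section we construct a family of gradings on $A$ and $B$. For $\lambda \in \End_G(V)$, let $D_\lambda$ be the derivation of $A$ that extends $\lambda$ and vanishes on $G$. It preserves $R$ and $S$. If $\lambda$ is diagonalisable, we write $V_\mu$ and $R_t$ for the eigenspaces of $D_\lambda$, and we call the eigenvalues \emph{weights}.

\begin{Def}
A \emph{weight operator} is a diagonalisable $\lambda \in \End_G(V)$ with positive rational eigenvalues, such that the linear map $z_\lambda$ acting on each $V_\mu$ by $\zeta(\mu)$ belongs to $G$.
\end{Def}

The element $z_\lambda$ is central in $G$, so it acts on each $\rho \in \Irr(G)$ by a scalar $\rho(z_\lambda)$. It acts on $R_t$ by $\zeta(t)$. Hence all weights in $S$ are integers, and they define a grading of $S$, which we denote by $S_\lambda$.

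If $\tr \lambda = 1$, then all eigenvalues of $\lambda$ lie in $(0,1)$, because $d \geq 2$. In that case $\lambda$ can be recovered from $z_\lambda$, and it is a polynomial in $z_\lambda$. Therefore $\lambda \mapsto z_\lambda$ is a bijection from the weight operators of trace $1$ to $\Jun(G)$. We use it to identify the two sets.

\begin{Def}\label{Def:Height}
A \emph{height function} for a weight operator $\lambda$ is a map $h \colon \Irr(G) \to \mathbb{Q}$ such that
\begin{enumerate}
\item $\zeta(h(\rho)) = \rho(z_\lambda)$ for all $\rho$, and
\item $h(\rho) \leq h(\sigma) + \mu$ whenever $\Hom_G(\rho, V_\mu \otimes \sigma) \neq 0$.
\end{enumerate}
It is \emph{normalised} if $h(\one) = 0$.
\end{Def}

Suppose that $h$ satisfies (1). Comparing the actions of $z_\lambda$ gives
\begin{equation}\label{Eq:Integral}
\Hom_G(\rho, R_t \otimes \sigma) \neq 0 \quad \Longrightarrow \quad t + h(\sigma) - h(\rho) \in \mathbb{Z}.
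\end{equation}

\begin{Exp}\label{Exp:Standard}
Let $h_0$ be the unique function with values in $[0,1)$ that satisfies (1). In the situation of (2), the number $\mu + h_0(\sigma) - h_0(\rho)$ is an integer greater than $-1$. So $h_0$ is a normalised height function, and every weight operator has one. When $G$ is generated by an element of $\Jun(G)$, this function gives the grading of \cite{AIR}.
\end{Exp}

\begin{Con}\label{Con:Grading}
Let $h$ be a height function for $\lambda$. We place
\[ \varepsilon_\rho (R_t \otimes kG) \varepsilon_\sigma \quad \text{in degree} \quad t + h(\sigma) - h(\rho). \]
This is compatible with multiplication, and the degrees are integers by \eqref{Eq:Integral}. They are non-negative, since $A$ is generated by $kG$, which lies in degree $0$, and by $V \otimes kG$, to which Definition \ref{Def:Height}(2) applies. Each degree involves only finitely many $t$, and each $R_t$ is finite-dimensional because the weights in $V$ are positive. We obtain graded algebras $A_{\lambda,h}$ and $B_{\lambda,h} = eA_{\lambda,h}e$, both with graded centre $S_\lambda$. Adding an integer constant to $h$ does not change them.

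In both algebras, the elements of positive length and degree $0$ form a nilpotent ideal of the degree $0$ part. So the graded radicals are $A^{(\geq 1)}$ and $B^{(\geq 1)}$.
\end{Con}

\begin{Pro}\label{Pro:Trace}
The algebras $A_{\lambda,h}$ and $B_{\lambda,h}$ are bimodule $d$-Calabi-Yau of Gorenstein parameter $\tr \lambda$, and of no other Gorenstein parameter.
\end{Pro}

\begin{proof}
Let $\Gamma = fA_{\lambda,h}f$ with $f \in \{1, e\}$, and let $P_\bullet$ be its minimal graded projective bimodule resolution. By Proposition \ref{Pro:Facts}(3), $P_\bullet$ has length $d$, and the only cohomology of its dual is a graded bimodule $E = \Ext^d_{\Gamma^{\mathrm e}}(\Gamma, \Gamma^{\mathrm e})$ that is isomorphic to $\Gamma$ if we forget the grading. The elements of $E$ commuting with $\Gamma$ thus form a graded $S_\lambda$-module that is free of rank one. As $(S_\lambda)_0 = k$, this module has a homogeneous generator $x$, of degree $-a$ say. Then $b \mapsto bx$ is an isomorphism $\Gamma(a) \to E$ of graded bimodules. So $\Hom_{\Gamma^{\mathrm e}}(P_\bullet, \Gamma^{\mathrm e})[d](-a)$ is a minimal graded projective resolution of $\Gamma$, and hence it is isomorphic to $P_\bullet$.

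It remains to show that any Gorenstein parameter $a$ equals $\tr \lambda$. The Koszul complex $K_i = R \otimes \bigwedge^i V$ is a projective resolution of the trivial $A$-module $k$. Place the part of $\varepsilon_\rho K_i$ of total weight $t$ in degree $t + h(\one) - h(\rho)$. Then $fK_\bullet$ is a minimal graded projective resolution of a simple $\Gamma$-module $k$ in degree $0$. Its last term is generated by $\bigwedge^d V$, which is the trivial representation and has weight $\tr \lambda$. By minimality, $\Ext^d_\Gamma(k, \Gamma)$ is nonzero in degree $-\tr \lambda$. Now Lemma \ref{Lem:GP} gives $a = \tr \lambda$.
\end{proof}

\begin{Def}
For $z \in \Jun(G)$ and a height function $h$ for $z$, let $\Lambda(G,z,h)$ be the degree $0$ part of $B_{z,h}$.
\end{Def}

By Proposition \ref{Pro:Trace} and Theorem \ref{Theo:HIO}, this is a basic $n$-representation infinite algebra with $\Pi(\Lambda(G,z,h)) \simeq B_{z,h}$. The weights in $V$ now lie in $(0,1)$. So all arrows $\sigma \to \rho$ have the same weight $\mu$, determined by $\zeta(\mu) = \rho(z)/\sigma(z)$. In particular, $Q$ has no loops.

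\begin{Lem}\label{Lem:Cut}
The grading $B_{z,h}$ is a cut. An arrow $\sigma \to \rho$ has degree $0$ if $h(\sigma) < h(\rho)$, and degree $1$ otherwise. The quiver of $\Lambda(G,z,h)$ is acyclic.
\end{Lem}

\begin{proof}
Suppose that $\rho$ is a summand of $V_\mu \otimes \sigma$. Then $\sigma$ is a summand of $V_\mu^* \otimes \rho$. The pairing $V \otimes \bigwedge^{d-1} V \to \bigwedge^d V$ identifies $V_\mu^*$ with the part of $\bigwedge^{d-1} V$ of weight $1 - \mu$. Hence $\sigma$ is a summand of some $V_{\mu_1} \otimes \cdots \otimes V_{\mu_{d-1}} \otimes \rho$ with $\sum_i \mu_i = 1 - \mu$. Applying Definition \ref{Def:Height}(2) $d-1$ times gives $h(\sigma) \leq h(\rho) + 1 - \mu$. So the degree $\mu + h(\sigma) - h(\rho)$ is $0$ or $1$. In the first case $h(\rho) - h(\sigma) = \mu > 0$, and in the second $h(\rho) - h(\sigma) = \mu - 1 < 0$. The quiver of $\Lambda(G,z,h)$ consists of the arrows of degree $0$, and $h$ strictly increases along them.
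\end{proof}

\begin{Rem}\label{Rem:Type}
Let $G$ be abelian and $V = \rho_1 \oplus \cdots \oplus \rho_d$, where $\rho_i$ has weight $\mu_i$. The number of arrows of degree $1$ belonging to $\rho_i$ is $\sum_\sigma (\mu_i + h(\sigma) - h(\rho_i \otimes \sigma)) = |G|\mu_i$. So the type of the cut in the sense of \cite{DG1, DG2} is $|G| \cdot (\mu_1, \ldots, \mu_d)$.
\end{Rem}

\section{Classifying arbitrary gradings}\label{Sec:AllGradings}
The aim of this section is the following converse to Construction \ref{Con:Grading}. It makes no assumption on the Gorenstein parameter, or on how the grading relates to length.

\begin{Theo}\label{Theo:AllGradings}
Let $\Gamma$ be a graded algebra with $\Gamma_0$ basic. If $\Gamma$ is Morita equivalent to $A$ as an ungraded algebra, then $\Gamma \simeq B_{\lambda,h}$ as graded algebras for some weight operator $\lambda$ and some normalised height function $h$.
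\end{Theo}

We prove it in Section \ref{SSec:Proof}, after treating gradings of $S$ and gradings of $B$ that respect length.

\subsection{Linearising a grading}
The next lemma is a version of the classical Poincar\'e--Dulac normal form argument for vector fields.

\begin{Lem}\label{Lem:Linearise}
Let $C = \bigoplus_{j \geq 0} C^{(j)}$ be a finitely generated graded algebra, and let $\Gamma$ be a graded algebra with homogeneous ideals $F^1 \supseteq F^2 \supseteq \cdots$ whose intersection is zero. Suppose that there are isomorphisms of ungraded algebras $\Gamma/F^N \simeq C/C^{(\geq N)}$ for $N \geq 1$, compatible with the projections. Then $C$ has a second grading whose Euler derivation preserves every $C^{(j)}$, and for which $C \simeq \Gamma$ as graded algebras.
\end{Lem}

\begin{proof}
Identify $\varprojlim \Gamma/F^N$ with $\hat{C} = \prod_j C^{(j)}$. The Euler derivation of $\Gamma$ induces a derivation $\delta$ of $\hat{C}$. It preserves each $\hat{C}^{(\geq N)}$, and on $\hat{C}/\hat{C}^{(\geq N)}$ it is diagonalisable with non-negative integer eigenvalues. Since $\Gamma_i$ is finite-dimensional, $\Gamma_i \cap F^N = 0$ for large $N$. So the $i$-eigenspace of $\delta$ on $\hat{C}$ is $\Gamma_i$.

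Let $\mathcal{D}_j$ be the space of derivations of $C$ that map $C^{(i)}$ to $C^{(i+j)}$ for all $i$, and write $\delta = \sum_{j \geq 0} \delta_j$ with $\delta_j \in \mathcal{D}_j$. On each $C^{(i)}$, the map $\delta_0$ is induced by $\delta$, so it is diagonalisable with non-negative integer eigenvalues. Restriction to generators embeds $\mathcal{D}_j$ into a finite sum of spaces $\Hom_k(C^{(i)}, C^{(i+j)})$. Hence $[\delta_0, -]$ is diagonalisable on $\mathcal{D}_j$.

Let $j \geq 1$, and suppose that $\delta_l = 0$ for $0 < l < j$. Write $\delta_j = [\delta_0, \eta] + \theta$ with $\eta, \theta \in \mathcal{D}_j$ and $[\delta_0, \theta] = 0$. Then $\exp(\eta)$ is a filtered automorphism of $\hat{C}$, and
\[ \delta' = \exp(\eta)\, \delta \exp(-\eta) = \delta_0 + \theta + (\text{terms in } \mathcal{D}_l \text{ with } l > j). \]
On $\hat{C}^{(\geq i)}/\hat{C}^{(\geq i+j+1)}$, the maps $\delta' = \delta_0 + \theta$ and $\delta_0$ are diagonalisable and commute. Their difference $\theta$ is nilpotent there, so it is zero. As $i$ was arbitrary, $\theta = 0$. We have thus removed $\delta_j$ by an automorphism that is the identity modulo $\hat{C}^{(\geq j)}$. The composite of these automorphisms for $j = 1, 2, \ldots$ converges to an automorphism of $\hat{C}$ that conjugates $\delta$ to $\delta_0$.

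This automorphism maps $\Gamma_i$ onto the $i$-eigenspace of $\delta_0$ on $\hat{C}$, which is the product of the $i$-eigenspaces on the $C^{(j)}$. The product is finite-dimensional, so it lies in $C$. These eigenspaces span $C$, and they form the required grading.
\end{proof}

\subsection{Gradings of the invariant ring}
We need two standard consequences of \eqref{Eq:Small}. The second is an algebraic form of a theorem of Prill \cite{Pri}. We include the proofs.

\begin{Lem}\label{Lem:Extend}\leavevmode
\begin{enumerate}
\item Every derivation of $S$ extends uniquely to a derivation of $R$, and the extension commutes with $G$.
\item Let $G' \leq \SL(V)$ be finite and $S' = R^{G'}$. Every isomorphism $\psi \colon S \to S'$ extends to an automorphism $\tilde\varphi$ of $R$ with $\tilde\varphi G \tilde\varphi^{-1} = G'$.
\item If moreover $\psi \colon S_\lambda \to S'_{\lambda'}$ is graded, then $\tilde\varphi$ carries $\lambda$-weights to equal $\lambda'$-weights. In that case there is $\varphi \in \GL(V)$ with $\varphi \lambda \varphi^{-1} = \lambda'$ and $\varphi g \varphi^{-1} = \tilde\varphi g \tilde\varphi^{-1}$ for all $g \in G$.
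\end{enumerate}
\end{Lem}

\begin{proof}
If $1 \neq g \in G$ lies in the inertia group of a prime $\p \subset R$, then $\p \supseteq (g-1)V$, so $\p$ has height at least $2$ by \eqref{Eq:Small}. Hence $R$ is \'etale over $S$ at all primes of height one.

(1) A derivation of $S$ extends uniquely to the separable extension $\Frac R$ of $\Frac S$, and by uniqueness the extension commutes with $G$. By \'etaleness it preserves $R_\p$ for each $\p$ of height one. So it preserves $R = \bigcap_\p R_\p$.

(2) The inclusion and the map $\psi$ make $\Frac R$ into a Galois extension of $K = \Frac S$ in two ways. Let $L$ and $L'$ be the resulting subfields of an algebraic closure of $K$. Both are unramified at the height one primes of $S$, so the same holds for $LL'$. Thus the normalisation of $R$ in $LL'$ is unramified over $R$ in codimension one. By purity of the branch locus it is \'etale over $R$, and affine space in characteristic $0$ has no nontrivial connected finite \'etale cover \cite{SGA1}. Therefore $LL' = L$, and by symmetry $L = L'$. The two copies of $R$ are then both the integral closure of $S$ in $L$, and both groups are $\operatorname{Gal}(L/K)$. This identification is $\tilde\varphi$.

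(3) The derivations $\tilde\varphi D_\lambda \tilde\varphi^{-1}$ and $D_{\lambda'}$ agree on $S'$, so they agree on $R$ by (1). In particular, $\tilde\varphi$ preserves $VR$, which is the sum of the positive weight spaces. Let $\varphi$ be the induced map on $VR/(VR)^2 = V$.
\end{proof}

The following lemma is the source of the central element.

\begin{Lem}\label{Lem:Central}
Let $\lambda \in \End_G(V)$, and suppose that $D_\lambda|_S$ is the Euler derivation of a grading of $S$. Then $\lambda$ is a weight operator.
\end{Lem}

\begin{proof}
Let $\lambda = \lambda_s + \lambda_u$ be the additive Jordan decomposition in $\End_G(V)$, with $\lambda_u$ nilpotent. Then $D_{\lambda_s} + D_{\lambda_u}$ is the Jordan decomposition of $D_\lambda$ on each $S^{(j)}$. So $D_{\lambda_u}$ vanishes on $S$, and $\lambda_u = 0$ by Lemma \ref{Lem:Extend}(1).

For $0 \neq v \in V_\mu$, the invariant $\prod_{g \in G} g(v)$ is homogeneous of degree $|G|\mu$. This degree is not $0$, since the powers of the invariant are linearly independent and $\dim S_0 < \infty$. Hence $\mu$ is a positive rational number. The map $z_\lambda$ acts on $R_t$ by $\zeta(t)$, and all weights in $S$ are integers. So $z_\lambda$ fixes $S$ pointwise, and therefore $z_\lambda \in \operatorname{Gal}(\Frac R/\Frac S) = G$.
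\end{proof}

\begin{Pro}\label{Pro:GradingsOfS}
Let $S = \bigoplus_i S_i$ be any grading.
\begin{enumerate}
\item There is an automorphism $\tau$ of $R$ that commutes with $G$ and satisfies $\tau(S_{>0}) = S^{(\geq 1)}$.
\item The graded algebra $S$ is isomorphic to $S_\lambda$ for some weight operator $\lambda$.
\end{enumerate}
\end{Pro}

\begin{proof}
We have $S_0 = k$, since $S_0$ is a finite-dimensional domain. Extend the Euler derivation to a derivation $\delta$ of $R$ by Lemma \ref{Lem:Extend}(1). An ideal of $S$ is homogeneous if and only if it is $\delta$-stable.

(1) Decompose $V = V^G \oplus W$ as a representation, and let $I = WR$. The group $G$ acts trivially on $R/I = \Sym V^G$, and $W^G = 0$. Since $\delta$ commutes with $G$, it follows that $\delta(W) \subseteq I$. Hence $I \cap S$ is a proper homogeneous ideal, so it lies in $S_{>0}$. Now $S/(I \cap S) = \Sym V^G$. So there is a linear form $p$ on $V^G$ such that $S_{>0}$ is the intersection of $S$ with the ideal of $R$ generated by $W$ and all $v - p(v)$ for $v \in V^G$. Let $\tau$ fix $W$ and send $v \in V^G$ to $v + p(v)$.

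(2) Transporting the grading along $\tau$, we may assume that $S_{>0} = S^{(\geq 1)}$. Then $\delta(V^G) \subseteq \delta(S) \subseteq S_{>0} \subseteq VR$ and $\delta(W) \subseteq VR$. So $\delta$ preserves all powers of $VR$, and the ideals $F^N = S^{(\geq N)}$ are homogeneous. By Lemma \ref{Lem:Linearise}, we may assume that $\delta|_S$ preserves length. The commutator of $\delta$ with the Euler derivation of the length grading then vanishes on $S$, and hence on $R$. So $\delta = D_\lambda$ for some $\lambda \in \End_G(V)$, and Lemma \ref{Lem:Central} applies.
\end{proof}

\subsection{Gradings that respect length}
The next lemma is a small case of the known description of the Hochschild cohomology of $A$, see \cite{Far, GK}. We give a direct proof.

\begin{Lem}\label{Lem:Derivations}
Let $\delta$ be a derivation of $A$ that preserves length and vanishes on $kG$. Then $\delta = D_\lambda + \ad c$ for some $\lambda \in \End_G(V)$ and some $c$ in the centre of $kG$.
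\end{Lem}

\begin{proof}
For $v \in V$, write $\delta(v) = \sum_g f_g(v) g$ with $f_g \in \End_k(V)$. The coefficient of $g$ in the equation $\delta(vw) = \delta(wv)$ gives
\[ f_g(v)\,(g(w) - w) = f_g(w)\,(g(v) - v) \quad \text{in } R, \text{ for all } v, w \in V. \]
Let $g \neq 1$. By \eqref{Eq:Small}, there are $w$ and $w'$ such that $g(w) - w$ and $g(w') - w'$ are linearly independent. Taking $v = w'$ and using unique factorisation, we get $f_g(w) = c_g(g(w) - w)$ for a scalar $c_g$. Substituting this back gives $f_g(v) = c_g(g(v) - v)$ for all $v$. With $\lambda = f_1$ and $c = \sum_{g \neq 1} c_g g$, we thus have $\delta(v) = \lambda(v) + cv - vc$.

For $x \in G$, the equation $\delta(xvx^{-1}) = x\delta(v)x^{-1}$ shows that $f_{xgx^{-1}} = x f_g x^{-1}$. Hence $\lambda$ commutes with $G$, and $c$ is central in $kG$. The derivations $\delta$ and $D_\lambda + \ad c$ now agree on $V$ and on $G$, so they are equal.
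\end{proof}

\begin{Pro}\label{Pro:Compatible}
A grading of $B$ whose Euler derivation preserves length is equal to $B_{\lambda,h}$ for a unique weight operator $\lambda$ and a unique normalised height function $h$.
\end{Pro}

\begin{proof}
The Euler derivation $\delta$ restricts to a derivation of $B^{(0)} = \prod_\rho ke_\rho$, which is necessarily zero. Every element of $A$ is uniquely a sum of terms $E^\rho_{a1}\, x\, E^\sigma_{1b}$ with $x \in e_\rho B e_\sigma$. Giving such a term the degree of $x$ extends the grading to $A$. The extended Euler derivation preserves length and vanishes on $kG$, so it equals $D_\lambda + \ad c$ as in Lemma \ref{Lem:Derivations}. Its restriction to the centre $S$ is $D_\lambda$. Hence $\lambda$ is a weight operator by Lemma \ref{Lem:Central}.

Write $c = -\sum_\rho h(\rho) \varepsilon_\rho$ with $h(\rho) \in k$. After adding a scalar to $c$, we have $h(\one) = 0$. Then $\delta$ acts on $\varepsilon_\rho(R_t \otimes kG)\varepsilon_\sigma$ by $t + h(\sigma) - h(\rho)$. This is therefore a non-negative integer whenever $\Hom_G(\rho, R_t \otimes \sigma) \neq 0$. Take $\sigma = \one$ and $t$ such that $\rho$ occurs in $R_t$. We find that $h(\rho) \in t + \mathbb{Z}$, so $h(\rho)$ is rational and $\zeta(h(\rho)) = \zeta(t) = \rho(z_\lambda)$. Condition (2) of Definition \ref{Def:Height} is the non-negativity on $V \otimes kG$. So the grading is $B_{\lambda,h}$.

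Finally, $\delta|_S$ determines $\lambda$ by Lemma \ref{Lem:Extend}(1), and the degrees in $e_\rho B e_\one \neq 0$ then determine $h(\rho)$.
\end{proof}

\subsection{Morita equivalent algebras}\label{SSec:Proof}

\begin{proof}[Proof of Theorem \ref{Theo:AllGradings}]
Write $\Gamma = \End_A(P)$ for a finitely generated projective generator $P$ of right $A$-modules. The centre of $\Gamma$ is a graded subalgebra isomorphic to $S$. The automorphism $\tau$ of Proposition \ref{Pro:GradingsOfS}(1) extends to an automorphism of $A$ fixing $G$. After twisting $P$ by it, we may assume that $S_{>0}$ is equal to $\m = S^{(\geq 1)}$.

Let $J = A^{(\geq 1)}$, so that $J^N = A^{(\geq N)}$. The algebras $A/\m A$ and $\Gamma/\m\Gamma$ are finite-dimensional and graded, so their radicals are $J/\m A$ and $J_\Gamma/\m\Gamma$. The map $I \mapsto \Hom_A(P, PI)$ is a bijection from the ideals of $A$ to those of $\Gamma$. It preserves inclusions and products, and it sends $\m A$ to $\m\Gamma$. Hence it sends $J$ to $J_\Gamma$, and $J^N$ to $J_\Gamma^N$. It follows that
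\begin{equation}\label{Eq:Truncations}
\Gamma/J_\Gamma^N \simeq \End_A(P/PJ^N) \quad \text{and} \quad \bigcap_N J_\Gamma^N = 0.
\end{equation}

The module $P/PJ$ is a generator over $A/J = kG$, and its endomorphism algebra $\Gamma_0/\rad \Gamma_0$ is basic. So there is an isomorphism $eA/eJ \to P/PJ$. Lift it to a homomorphism $eA \to P$. For each $N$, the induced map $eA/eJ^N \to P/PJ^N$ is a map of projective modules over the finite-dimensional algebra $A/J^N$, and it is an isomorphism modulo the radical. So it is an isomorphism. With \eqref{Eq:Truncations}, we obtain compatible isomorphisms
\[ \Gamma/J_\Gamma^N \simeq \End_A(eA/eJ^N) \simeq B/B^{(\geq N)}. \]
Now apply Lemma \ref{Lem:Linearise} with $C = B$ and $F^N = J_\Gamma^N$, followed by Proposition \ref{Pro:Compatible}.
\end{proof}

\begin{Rem}\label{Rem:Basic}
For a grading on $\Gamma = B$ itself, $\Gamma_0$ is automatically basic. Indeed, we can take $P = eA$, whose isomorphism class is unchanged by the twist. Then \eqref{Eq:Truncations} for $N = 1$, which was proved without using that $\Gamma_0$ is basic, gives $\Gamma/J_\Gamma \simeq B^{(0)}$.
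\end{Rem}

\section{Classifying higher preprojective structures}\label{Sec:Classification}
We now specialise to Gorenstein parameter $1$.

\begin{Theo}\label{Theo:Classification}
Let $G \leq \SL(V)$ be finite.
\begin{enumerate}
\item The map $(z,h) \mapsto B_{z,h}$ is a bijection from the pairs consisting of $z \in \Jun(G)$ and a normalised height function $h$ for $z$ to the cuts of $B$.
\item Every higher preprojective grading of $B$ is carried to a cut by an automorphism of $B$.
\item Let $\Lambda$ be a basic $n$-representation infinite algebra. Then $\Pi(\Lambda)$ is Morita equivalent to $R \ast G$ if and only if $\Lambda \simeq \Lambda(G,z,h)$ for some pair $(z,h)$. In this case the quiver of $\Lambda$ is acyclic.
\end{enumerate}
\end{Theo}

\begin{proof}
By Proposition \ref{Pro:Trace}, the grading $B_{\lambda,h}$ is higher preprojective exactly when $\tr \lambda = 1$, and by Lemma \ref{Lem:Cut} it is then a cut. The Euler derivation of a cut preserves length, so (1) follows from Proposition \ref{Pro:Compatible}. Part (2) follows from Theorem \ref{Theo:AllGradings} and Remark \ref{Rem:Basic}. For (3), apply Theorem \ref{Theo:AllGradings} to $\Gamma = \Pi(\Lambda)$, and use Theorem \ref{Theo:HIO} and Lemma \ref{Lem:Cut}.
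\end{proof}

Recall from \cite{VdB} that a \emph{non-commutative crepant resolution} of $S$ is an algebra $\End_S(M)$, with $M \neq 0$ finitely generated and reflexive, that has finite global dimension and is maximal Cohen-Macaulay over $S$. Such an algebra need not be Morita equivalent to $A$.

\begin{Theo}\label{Theo:Existence}
For a finite group $G \leq \SL(V)$, the following are equivalent.
\begin{enumerate}
\item $R \ast G$ has a higher preprojective grading.
\item $B$ has a cut.
\item Some non-commutative crepant resolution of $R^G$ has a higher preprojective grading.
\item $\Jun(G)$ is not empty.
\end{enumerate}
\end{Theo}

\begin{proof}
Condition (4) implies (1) and (2) by Example \ref{Exp:Standard}, Proposition \ref{Pro:Trace} and Lemma \ref{Lem:Cut}. Each of (1) and (2) implies (3), because $A \simeq \End_S(R)$ and $B \simeq \End_S(eR)$ are non-commutative crepant resolutions.

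Suppose that $\Gamma = \End_S(M)$ is as in (3). Since $S$ is normal, it is the centre of $\Gamma$, and so it inherits a grading. By Proposition \ref{Pro:GradingsOfS}(2), we can identify it with $S_\lambda$ for a weight operator $\lambda$. We show that $\tr \lambda = 1$.

The ring $S_\lambda$ is Cohen-Macaulay with graded canonical module $(R \otimes \bigwedge^d V)^G \simeq S(-\tr \lambda)$, compare \cite{Wat}. Thus it is Gorenstein, and $\Ext^d_S(k,S)$ is concentrated in degree $-\tr \lambda$.

The algebra $\Gamma \otimes_S \Frac S$ is a matrix algebra over $\Frac S$. Its trace form induces an isomorphism of $\Gamma$-bimodules $\Gamma \to \Hom_S(\Gamma, S)$. This can be checked at primes of height one, because both sides are reflexive, and at those primes $M$ is free. The trace commutes with all automorphisms of $\Gamma$, in particular with the $k^\times$-action given by the grading. So the isomorphism has degree $0$. As $\Gamma$ is maximal Cohen-Macaulay over the Gorenstein ring $S$, we get $\Gamma \simeq \RHom_S(\Gamma,S)$. For $T = \Gamma/J_\Gamma$, adjunction now gives a graded isomorphism
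\[ \Ext^d_\Gamma(T, \Gamma) \simeq \Ext^d_S(T,S). \]
As a graded $S$-module, $T$ is a sum of copies of $k$ in degree $0$. So the right hand side is concentrated in degree $-\tr \lambda$. By Lemma \ref{Lem:GP}, the left hand side is nonzero in degree $-1$. Hence $\tr \lambda = 1$, and $z_\lambda \in \Jun(G)$.
\end{proof}

Thibault's obstruction \cite{Thi} is a special case. If $G \leq \SL(V') \times \SL(V'')$ with $V = V' \oplus V''$ and both summands nonzero, then an element of $G$ without eigenvalue $1$ has age at least $1$ on each summand. We record two further cases.

\begin{Cor}\label{Cor:Cases}\leavevmode
\begin{enumerate}
\item If $V$ is irreducible, then $R \ast G$ has a higher preprojective grading if and only if $G$ contains $\frac{1}{d}(1, \ldots, 1)$. In that case this is the only element of $\Jun(G)$.
\item If $d = 3$, then $R \ast G$ has a higher preprojective grading if and only if some central element of $G$ does not have $1$ as an eigenvalue.
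\end{enumerate}
\end{Cor}

\begin{proof}
In (1), every weight operator is a scalar by Schur's lemma. In (2), a central element $z$ without eigenvalue $1$ has age $1$ or $2$, and the ages of $z$ and $z^{-1}$ add up to $3$. So one of the two lies in $\Jun(G)$.
\end{proof}

\begin{Rem}
For irreducible subgroups of $\SL_3(k)$, part (1) recovers the criteria of \cite{DG3, Dra}. For a non-abelian group with $V = W \oplus (\det W)^{-1}$ and $\dim W = 2$, part (2) says that some element of $G$ must act on $W$ as a scalar of order at least $3$.

This differs from the criterion stated in the introduction of \cite{Dra} for these groups, which is that $W$ is not self-dual and $G$ is not isomorphic to a subgroup of $\SL_2(k)$. Consider the semidihedral group of order $16$ generated by $\frac{1}{8}(1,3,4)$ and the map $X_1 \leftrightarrow X_2$, $X_3 \mapsto -X_3$. Here $W$ is not self-dual, and $G$ has more than one involution, so that criterion is met. However, the centre is generated by $\frac{1}{2}(1,1,0)$, so there is no cut. The failure is visible in $Q$, which has a loop at the non-faithful irreducible representation of dimension $2$.
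\end{Rem}

\section{Mutations and derived invariants}\label{Sec:Mutation}
It remains to compare the algebras $\Lambda(G,z,h)$ with each other. We first vary $h$, and then show how to recover $(G,z)$ from the derived category.

\subsection{Mutation of height functions}
Let $\Lambda$ be basic and $n$-representation infinite, and let $P$ be a simple projective left module with $\Lambda = P \oplus P'$. Since $\nu_n^{-1}P$ is a module, we have $\Ext^i_\Lambda(D\Lambda, P) = 0$ for $i \neq n$. By \cite[Definition 3.1, Theorem 3.2]{IO}, the module $U = P' \oplus \nu_n^{-1}P$ is then a tilting module. The algebra $\End_\Lambda(U)^{\mathrm{op}}$ is the \emph{$n$-APR tilt} of $\Lambda$ at $P$, and it is derived equivalent to $\Lambda$. Such a tilt is known to change only the grading of $\Pi(\Lambda)$, see \cite{MY}. In our setting the change is as follows.

\begin{Lem}\label{Lem:APR}
Let $\rho$ be a sink in the quiver of $\Lambda = \Lambda(G,z,h)$. Define $h'$ by $h'(\rho) = h(\rho) - 1$ and $h'(\sigma) = h(\sigma)$ for $\sigma \neq \rho$. Then $h'$ is a height function for $z$, and $\Lambda(G,z,h')$ is the $n$-APR tilt of $\Lambda$ at $\Lambda e_\rho$.
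\end{Lem}

\begin{proof}
All arrows of $Q$ leaving $\rho$ have degree $1$. Passing to $h'$ lowers their degree by $1$ and raises the degree of the arrows entering $\rho$ by $1$. So $h'$ is a height function.

Put $\Gamma = B_{z,h} \simeq \Pi(\Lambda)$ and $f = e - e_\rho$. The module $\Lambda e_\rho$ is simple, and $\nu_n^{-1}(\Lambda e_\rho) = \Gamma_1 e_\rho$. So $U = \Lambda f \oplus \Gamma_1 e_\rho$. By Construction \ref{Con:Grading},
\[ \Lambda(G,z,h') = f\Lambda f \oplus f\Gamma_1 e_\rho \oplus ke_\rho. \]
This algebra acts on $U$ by right multiplication. The resulting map to $\End_\Lambda(U)^{\mathrm{op}}$ is bijective, because
\begin{align*}
\Hom_\Lambda(\Lambda f, U) &= f\Lambda f \oplus f\Gamma_1 e_\rho, \\
\End_\Lambda(\Gamma_1 e_\rho) &\simeq \End_\Lambda(\Lambda e_\rho) = k, \\
\Hom_\Lambda(\Gamma_1 e_\rho, \Lambda f) &\simeq \Hom_{\mathrm{D}(\Lambda)}(\Lambda e_\rho, \nu(\Lambda f)[-n]) = 0. \qedhere
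\end{align*}
\end{proof}

The next argument adapts the one used for abelian groups in \cite{DG1, DG2}.

\begin{Pro}\label{Pro:Transitive}
If $h$ and $h'$ are height functions for the same $z \in \Jun(G)$, then $\Lambda(G,z,h')$ is an iterated $n$-APR tilt of $\Lambda(G,z,h)$.
\end{Pro}

\begin{proof}
The function $h - h'$ takes integer values. After adding an integer constant to $h$, we have $h \geq h'$. If $h \neq h'$, choose among the vertices with $h(\rho) > h'(\rho)$ one for which $h(\rho)$ is maximal. Suppose that there is an arrow $\rho \to \sigma$ of weight $\mu$ that has degree $0$ for $h$. Then $h(\sigma) = h(\rho) + \mu > h(\rho)$, so by maximality
\[ h(\sigma) = h'(\sigma) \leq h'(\rho) + \mu < h(\rho) + \mu, \]
a contradiction. Hence $\rho$ is a sink, and Lemma \ref{Lem:APR} lowers $h(\rho)$ by $1$ while keeping $h \geq h'$. Induction on $\sum_\rho (h(\rho) - h'(\rho))$ completes the proof.
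\end{proof}

\begin{Rem}
The normalised height functions for $z$ form a finite set, because $Q$ is strongly connected. This set is closed under pointwise minimum and maximum, so it is a finite distributive lattice. By the proof above, its cover relations are the mutations at sinks other than $\one$. For abelian $G$ this lattice was found in \cite{DG2}.
\end{Rem}

\subsection{Derived equivalence}

\begin{Lem}\label{Lem:Centre}
If two $n$-representation infinite algebras $\Lambda$ and $\Lambda'$ are derived equivalent, then the centres of $\Pi(\Lambda)$ and $\Pi(\Lambda')$ are isomorphic as graded algebras.
\end{Lem}

\begin{proof}
By Rickard \cite{Ric}, there is a two-sided tilting complex $X$ of $\Lambda'$-$\Lambda$-bimodules, with inverse $Y$. The functor $\Phi = X \Lotimes_\Lambda - \Lotimes_\Lambda Y$ is an equivalence $\mathrm{D}(\Lambda^{\mathrm e}) \to \mathrm{D}(\Lambda'^{\mathrm e})$ that is monoidal for the derived tensor products and sends $D\Lambda$ to $D\Lambda'$.

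Write $\Pi = \Pi(\Lambda)$. Since $\Lambda$ is $n$-representation infinite, the bimodule $\Theta = \Pi_1$ is the tensor inverse of $D\Lambda[-n]$, and its $i$-th derived tensor power is $\Theta^i \simeq \Pi_i$. The same holds for $\Lambda'$, and it follows that $\Phi(\Theta) \simeq \Theta'$.

The morphisms $x \colon \Lambda \to \Theta^i$ in $\mathrm{D}(\Lambda^{\mathrm e})$ are the elements of $\Pi_i$ that commute with $\Pi_0$. The tensor product of such morphisms is their product in $\Pi$. The maps $x \otimes \mathrm{id}$ and $\mathrm{id} \otimes x$ from $\Theta$ to $\Theta^{i+1}$ are left and right multiplication by $x$. Since $\Pi$ is generated by $\Pi_0$ and $\Pi_1$, the element $x$ is central if and only if these two maps agree. This describes the graded centre in terms of the monoidal category and the object $\Theta$ alone, so $\Phi$ induces the required isomorphism.
\end{proof}

In what follows, $G' \leq \SL(V)$ is a second finite group, and primes mark the objects attached to it. If $\varphi \in \GL(V)$ satisfies $\varphi G \varphi^{-1} = G'$, we write $\rho^\varphi \in \Irr(G')$ for the representation $g' \mapsto \rho(\varphi^{-1} g' \varphi)$.

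\begin{Theo}\label{Theo:Derived}
For $\Lambda = \Lambda(G,z,h)$ and $\Lambda' = \Lambda(G',z',h')$, the following are equivalent.
\begin{enumerate}
\item $\Lambda$ and $\Lambda'$ are derived equivalent.
\item $\Lambda'$ is isomorphic to an iterated $n$-APR tilt of $\Lambda$.
\item There is $\varphi \in \GL(V)$ with $\varphi G \varphi^{-1} = G'$ and $\varphi z \varphi^{-1} = z'$.
\end{enumerate}
In particular, the derived equivalence classes of the algebras in Theorem \ref{Theo:Classification}(3) are in bijection with the orbits of the normaliser $N_{\GL(V)}(G)$ on $\Jun(G)$.
\end{Theo}

\begin{proof}
Assume (3). Then $\rho \mapsto h'(\rho^\varphi)$ is a height function $h''$ for $z$, and $\varphi$ induces an isomorphism $\Lambda(G,z,h'') \simeq \Lambda'$. So (2) follows from Proposition \ref{Pro:Transitive}. Condition (2) implies (1), since each step is given by a tilting module. Assume (1), and let $\lambda$ and $\lambda'$ be the weight operators of $z$ and $z'$. By Lemma \ref{Lem:Centre}, we have $S_\lambda \simeq S'_{\lambda'}$ as graded algebras. Lemma \ref{Lem:Extend}(2) and (3) give $\varphi$ with $\varphi G \varphi^{-1} = G'$ and $\varphi \lambda \varphi^{-1} = \lambda'$, which proves (3).
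\end{proof}

\begin{Exp}
The group $G = \langle \frac{1}{2}(1,1,0), \frac{1}{6}(1,4,1) \rangle$ of order $12$ is the running example of \cite{DG1}, where its cuts are shown to fall into four mutation classes. By Remark \ref{Rem:Type}, these correspond to
\[ \Jun(G) = \{ \tfrac{1}{3}(1,1,1),\ \tfrac{1}{6}(4,1,1),\ \tfrac{1}{6}(1,4,1),\ \tfrac{1}{6}(1,1,4) \}. \]
The permutation matrices normalise $G$ and permute the last three elements transitively, while the first is a scalar. So there are exactly two derived equivalence classes.
\end{Exp}

\begin{Exp}
Let $H \leq \SL_2(k)$ be finite and non-abelian, let $m \geq 2$, and consider
\[ G = \{ \diag(tg, \pm t^{-1} g) \mid g \in H,\ t^{2m} = 1 \} \leq \SL_4(k). \]
The centre of $G$ consists of the matrices $\diag(t, t, \pm t^{-1}, \pm t^{-1})$, with equal signs. Hence
\[ \Jun(G) = \{ \tfrac{1}{2m}(j, j, m-j, m-j) \mid 0 < j < m \}. \]
Exchanging the two blocks normalises $G$ and replaces $j$ by $m-j$. The eigenvalues rule out any further conjugacy. So the $3$-representation infinite algebras attached to $G$ form exactly $\lfloor m/2 \rfloor$ derived equivalence classes.
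\end{Exp}

\subsection{Isomorphism}
We conclude by removing the last redundancy from the classification.

\begin{Theo}\label{Theo:Isomorphism}
We have $\Lambda(G,z,h) \simeq \Lambda(G',z',h')$ if and only if there are $\varphi \in \GL(V)$ with $\varphi G \varphi^{-1} = G'$ and $\varphi z \varphi^{-1} = z'$, and a one-dimensional representation $\chi$ of $G'$, such that
\[ h'(\rho^\varphi \otimes \chi) - h(\rho) \]
does not depend on $\rho \in \Irr(G)$.
\end{Theo}

\begin{proof}
Given $\varphi$ and $\chi$, define an isomorphism $A \to A'$ by $rg \mapsto \chi(g')^{-1} \varphi(r) g'$, where $g' = \varphi g \varphi^{-1}$. It preserves weights and sends $\varepsilon_\rho$ to $\varepsilon'_{\rho^\varphi \otimes \chi}$. So it is a graded isomorphism $A_{z,h} \to A'_{z',h'}$. The algebras in the statement are the basic algebras of the degree $0$ parts, so they are isomorphic.

Conversely, an isomorphism $\Lambda(G,z,h) \simeq \Lambda(G',z',h')$ induces a graded isomorphism of preprojective algebras $\psi \colon B_{z,h} \to B'_{z',h'}$. After conjugating by a unit of degree $0$, we have $\psi(e_\rho) = e'_{\pi(\rho)}$ for a bijection $\pi \colon \Irr(G) \to \Irr(G')$. Apply Lemma \ref{Lem:Extend}(2) and (3) to the restriction of $\psi$ to the centres, and identify $S$ with $S'$ along $\psi$. We obtain $\varphi$ conjugating $(G,z)$ to $(G',z')$. Moreover, $\tilde\varphi$ induces weight-preserving isomorphisms of $S$-modules $M_\rho \simeq M'_{\rho^\varphi}$.

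Put $\chi = \pi(\one)$. The map $\psi$ restricts to isomorphisms of $S$-modules
\[ M_\rho = e_\rho B e_\one \longrightarrow e'_{\pi(\rho)} B' e'_\chi = \Hom_{G'}(\pi(\rho), R \otimes \chi). \]
Comparing ranks for $\rho = \one$ shows that $\dim \chi = 1$. The target is therefore $M'_{\pi(\rho) \otimes \chi^{-1}}$. By Remark \ref{Rem:Covariants}, we conclude that $\pi(\rho) = \rho^\varphi \otimes \chi$.

Let $t$ be the least weight occurring in $M_\rho$, which is also the least weight in $M'_{\rho^\varphi}$. The displayed isomorphism preserves degrees, so the lowest degrees on its two sides agree:
\[ t + h(\one) - h(\rho) = t + h'(\chi) - h'(\rho^\varphi \otimes \chi). \]
Hence $h'(\rho^\varphi \otimes \chi) - h(\rho) = h'(\chi) - h(\one)$ for all $\rho$.
\end{proof}

\end{document}
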